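\documentclass{amsart}
\usepackage{amsthm,amssymb}
\usepackage{hyperref}

\newcommand\bB{{\mathbf B}}
\newcommand\bG{{\mathbf G}}
\newcommand\bK{{\mathbf K}}
\newcommand\bL{{\mathbf L}}
\newcommand\bN{{\mathbf N}}
\newcommand\bS{{\mathbf S}}
\newcommand\bT{{\mathbf T}}
\newcommand\BF{{\mathbb F}}
\newcommand\BR{{\mathbb R}}
\newcommand\BZ{{\mathbb Z}}
\newcommand\fS{{\mathfrak S}}
\newcommand\inv{^{-1}}
\DeclareMathOperator\SL{SL}
\DeclareMathOperator\Id{Id}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\diag{diag}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\subjclass[2020]{20G15, 20G40}
\title[Splitting centralisers of semisimple elements]
{A uniform proof that centralisers of semisimple elements split}
\author{Claude}
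\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Digne and Michel proved that the centraliser of a semisimple element of a
connected reductive group splits over its identity component, and that the
same holds for its fixed points under a Frobenius root. We give a short proof
of both theorems, valid in every characteristic and with no analysis of the
simple types. The component group is realised in the Weyl group of a Levi
subgroup of type $A$, where one computation with a monomial matrix suffices.
\end{abstract}
\maketitle

\section{Introduction}
Throughout, $k$ is an algebraically closed field, $\bG$ is a connected
reductive group over $k$, and $s$ is a semisimple element of $\bG$. The
centraliser of $s$ is an extension of its component group $A_\bG(s)$:
$$1\to C_\bG(s)^0\to C_\bG(s)\to A_\bG(s)\to 1.\eqno(*)$$
We give a new proof of two theorems of Digne and Michel \cite{DMsplit}.
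Section \ref{closed} is devoted to the first.

\begin{theorem}\label{main}
The extension $(*)$ is split: $C_\bG(s)=C_\bG(s)^0\rtimes A_0$ for some finite
subgroup $A_0$.
\end{theorem}

In Section \ref{finite} we take $k=\overline\BF_q$ and consider a
\emph{Frobenius root} $F$ of $\bG$, meaning an endomorphism of which a power
is the Frobenius endomorphism of an $\BF_q$-structure. Making the choices in
the first proof compatibly with $F$ gives the second theorem.

\begin{theorem}\label{mainF}
If $C_\bG(s)$ is stable under the Frobenius root $F$, then
$$1\to C_\bG(s)^{0F}\to C_\bG(s)^F\to A_\bG(s)^F\to 1\eqno(\sharp)$$
is a split exact sequence: $C_\bG(s)^F=C_\bG(s)^{0F}\rtimes A_0$ for some
finite subgroup $A_0$.
\end{theorem}

Adjoint groups of type $D$ were treated by Cabanes and Sp\"ath \cite{CS}. The
general proof in \cite{DMsplit} embeds $A_\bG(s)$ in the stabiliser of an
alcove, following Bonnaf\'e \cite{Bonnafe}, and lifts that stabiliser type by
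type, using the Tits lifting and the braid group. Theorem \ref{mainF} requires
there a second pass through the types, together with results on centralisers
in braid groups. Li \cite{Li} has since derived Theorem \ref{main} from a
splitting of the Kottwitz homomorphism which extends work of Adrian
\cite{Adrian}. That proof also constructs normalised lifts in each simple
type. It yields in addition results on loop groups and pinnings which we do
not address.

Our proof needs no Tits lifting, no list of types, and no reduction to
semisimple groups, to elements of finite order or to characteristic other than
$2$. We realise $A_\bG(s)$ in the Weyl group and pass to the Levi subgroup
centralising the torus that it fixes. This Levi subgroup is of type $A$, and
representatives of Coxeter elements of its components generate an abelian
group. In that group, a lift of an involution of $A_\bG(s)$ is both
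centralised and inverted by $s$, so it is an involution. This is enough to
produce a complement.

Two of the ingredients come from earlier work. The occurrence of type $A$
(Proposition \ref{simple}(i), which we prove in the form needed) is known for
compact groups from the study of almost commuting pairs by Borel, Friedman and
Morgan \cite[Proposition 3.4.1 and \S4.1]{BFM}; see also Schweigert
\cite{Schweigert}. The plan of finding commuting lifts with controlled powers
is that of \cite{DMsplit}, and the conditions imposed on these powers in
\cite{DMsplit} and \cite{Li} are modelled on $\SL_n$. What we add is that
working inside the Levi subgroup supplies the commutation, the control of
powers and the compatibility with $F$ at once.

\section{Groups over an algebraically closed field}\label{closed}
We identify algebraic groups with their groups of $k$-points, and use freely
the basic structure theory of reductive groups, as in \cite{Springer}.

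\subsection{Reduction to a subgroup of the Weyl group}\label{weyl}
Choose a Borel subgroup $\bB$ of $C_\bG(s)^0$ and a maximal torus $\bT$ of
$\bB$. Then $\bT$ is a maximal torus of $\bG$ containing $s$. Write $\Phi$ for
the roots of $\bG$ relative to $\bT$, and $W=N_\bG(\bT)/\bT$. The group
$C_\bG(s)^0$ is reductive, with root system
$\Phi(s)=\{\alpha\in\Phi\mid\alpha(s)=1\}$ (see \cite[Proposition 3.5.1]{DM}),
and $\bB$ determines a positive system $\Phi^+(s)$ in it.

Let $\bN$ be the stabiliser of the pair $(\bB,\bT)$ in $C_\bG(s)$. All such
pairs are conjugate under $C_\bG(s)^0$, so $C_\bG(s)=C_\bG(s)^0\bN$; moreover
$\bN\cap C_\bG(s)^0=\bT$. Hence the subgroup $A_W(s):=\bN/\bT$ of $W$ is
naturally isomorphic to $A_\bG(s)$. Its elements fix $s$ and stabilise
$\Phi^+(s)$.

We fix a subgroup $\Gamma$ of $A_W(s)$, and say that a subgroup $A_0$ of
$N_\bG(\bT)$ \emph{lifts} $\Gamma$ if the projection to $W$ maps it
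isomorphically onto $\Gamma$. Such an $A_0$ lies in $\bN$, hence in $C_\bG(s)$,
and maps isomorphically onto the image of $\Gamma$ in $A_\bG(s)$. So Theorem
\ref{main} will follow once we lift $\Gamma=A_W(s)$. We allow a general
$\Gamma$ for the sake of Section \ref{finite}.

\subsection{Reduction to a Levi subgroup}\label{levi}
Define
$$\nu:\bT\to\bT,\quad t\mapsto\prod_{\gamma\in\Gamma}\gamma(t),
\qquad \bS=\nu(\bT),\qquad \bL=C_\bG(\bS).$$
As $\bS$ is a subtorus of $\bT$, the group $\bL$ is connected reductive with
maximal torus $\bT$, and its roots are the elements of $\Phi$ which are trivial
on $\bS$. As $\Gamma$ fixes $\bS$ pointwise, it is contained in
$W_\bL=N_\bL(\bT)/\bT$.

Let $(\bL_i)_{i\in I}$ be the quasi-simple components of $\bL$; they commute
with each other. Let $\bT_i=\bT\cap\bL_i$, a maximal torus of $\bL_i$, and let
$\Phi_i$ and $W_i$ be the corresponding root system and Weyl group. The
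$\Phi_i$ are identified with the irreducible components of the root system of
$\bL$, and $W_\bL$ is the direct product of the $W_i$. We denote by $\Gamma_i$
the projection of $\Gamma$ to $W_i$. Finally we write $s=z\prod_i t_i$ with $z$
central in $\bL$ and $t_i\in\bT_i$. Thus $s$ and $t_i$ act in the same way on
$\bL_i$ by conjugation, and $\alpha(s)=\alpha(t_i)$ for $\alpha\in\Phi_i$.

\begin{lemma}\label{abc}
For $i\in I$ and $\alpha\in\Phi_i$ we have:
\begin{enumerate}
\item[(a)] $\sum_{\gamma\in\Gamma_i}\gamma\alpha=0$;
\item[(b)] $\alpha(t_i)\ne1$;
\item[(c)] $(\gamma\alpha)(t_i)=\alpha(t_i)$ for all $\gamma\in\Gamma_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $\alpha$ is trivial on $\bS$, the character
$\alpha\circ\nu=\sum_{\gamma\in\Gamma}\gamma\alpha$ is zero. This sum is
$|\Gamma|/|\Gamma_i|$ times the sum in (a), which proves (a). If $\alpha$ were
in $\Phi(s)$, the roots $\gamma\alpha$ would all lie in $\Phi^+(s)$ or all lie
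in $-\Phi^+(s)$, and their sum could not vanish. This proves (b). Part (c)
holds because $\Gamma$ fixes $s$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
The following statement concerns one component at a time. It is deduced from
Lemma \ref{abc} in Subsection \ref{deferred}.

\begin{proposition}\label{simple}
Let $i\in I$.
\begin{enumerate}
\item[(i)] The group $\bL_i$ is of type $A_{n-1}$ for some $n\ge2$, and
$\Gamma_i$ is generated by an $n$-cycle of $W_i\simeq\fS_n$.
\item[(ii)] Let $g\in N_{\bL_i}(\bT_i)$ represent a generator of $\Gamma_i$. If
$x$ is a power of $g$ such that $x^2\in\bT_i$, then $sxs\inv=x\inv$.
\end{enumerate}
\end{proposition}

For each $i\in I$ choose any $g_i\in N_{\bL_i}(\bT_i)$ representing a generator
of $\Gamma_i$. The $g_i$ lie in distinct components of $\bL$, so they generate
an abelian subgroup $D$ of $N_\bG(\bT)$. The image of $D$ in $W$ is
$\prod_i\Gamma_i$, which contains $\Gamma$.

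\begin{proposition}\label{lift}
Every subgroup $M$ of $D$ whose image in $W$ is $\Gamma$ contains a subgroup
which lifts $\Gamma$.
\end{proposition}
\begin{proof}
Put $E=M\cap\bT$ and $M^2=\{x^2\mid x\in M\}$; the latter is a subgroup since
$M$ is abelian. We claim that $E\cap M^2=1$. Let $x\in M$ satisfy $x^2\in\bT$,
and write $x=\prod_i x_i$ where $x_i$ is a power of $g_i$. As $W_\bL$ is the
direct product of the $W_i$, we have $x_i^2\in\bT_i$ for all $i$. By Proposition
\ref{simple}(ii), $s$ inverts each $x_i$, so $sxs\inv=x\inv$. But $x$ commutes
with $s$, because its image in $W$ lies in $\Gamma$. Hence $x^2=1$, as claimed.

In the $\BF_2$-vector space $M/M^2$, choose a complement to the image of $E$,
and let $A_0$ be its preimage in $M$. Then $EA_0=M$ and
$E\cap A_0\subset E\cap M^2=1$. So $A_0$ maps isomorphically onto
$M/E\simeq\Gamma$.
\end{proof}

Theorem \ref{main} follows on taking $\Gamma=A_W(s)$, and for $M$ the preimage
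of $\Gamma$ in $D$.

\begin{remark}
The group $M$ need not itself lift $\Gamma$. In characteristic other than $2$,
let $\bG$ be the quotient of $\SL_2^3$ by the group of triples of signs with
product $1$. Let $s$ be the image of $(d,d,d)$, where $d=\diag(\zeta,-\zeta)$
and $\zeta^2=-1$. Then $\Gamma=A_W(s)$ has order $4$ and $\bL=\bG$. The
preimage of $\Gamma$ in $D$ has order $8$; it meets $\bT$ in the group generated
by the image of $(-1,1,1)$.
\end{remark}

\subsection{Proof of Proposition \ref{simple}}\label{deferred}
We put $t=t_i$, and (a), (b), (c) refer to Lemma \ref{abc}.

\subsubsection{The root system}
By (a) and (c) we have $\alpha(t)^{|\Gamma_i|}=1$ for all $\alpha\in\Phi_i$. So
the morphism $\BZ\Phi_i\to k^\times$, $\alpha\mapsto\alpha(t)$, has finite
cyclic image. Embed this image in $\BR/\BZ$, and lift the resulting morphism
$\BZ\Phi_i\to\BR/\BZ$ to an element $\lambda$ of $V=\Hom(\BZ\Phi_i,\BR)$. Then
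(b) and (c) become
$$\langle\alpha,\lambda\rangle\notin\BZ,\qquad
\langle\alpha,\lambda-\gamma\lambda\rangle\in\BZ
\qquad(\alpha\in\Phi_i,\ \gamma\in\Gamma_i).$$

The first condition says that $\lambda$ lies in an alcove $C$, that is, in a
connected component of the complement in $V$ of the hyperplanes
$\langle\alpha,v\rangle=m$ with $\alpha\in\Phi_i$ and $m\in\BZ$. By
\cite[Chapter VI, \S2, nos.\ 1--2]{Bourbaki}, every alcove is an open simplex
$$C=\{v\in V\mid\langle\beta_j,v\rangle>m_j\text{ for }j=0,\ldots,l\},$$
where the $m_j$ are integers, $\beta_1,\ldots,\beta_l$ is a basis of $\Phi_i$
and $-\beta_0$ is the highest root for this basis. The second condition says
that the affine map $v\mapsto\gamma v+\lambda-\gamma\lambda$ permutes the
hyperplanes. This map fixes $\lambda$, so it stabilises $C$ and permutes the
half-spaces bounding $C$. Therefore $\Gamma_i$ permutes
$\Delta=\{\beta_0,\ldots,\beta_l\}$.

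By (a), the roots in the $\Gamma_i$-orbit of $\beta_0$ have sum zero. Every
proper subset of $\Delta$ is linearly independent, so this orbit is the whole
of $\Delta$. Hence the simple roots all have the same length, and the highest
root is $\beta_1+\cdots+\beta_l$. Its pairing with $\beta_j^\vee$ (for
$j\ge1$) is $2-d_j$, where $d_j$ is the number of neighbours of $\beta_j$ in the
Dynkin diagram. As the highest root is dominant, $d_j\le2$. The diagram is thus
a simply laced tree without a branch point, so $\Phi_i$ is of type $A_{n-1}$
with $n=l+1$.

\subsubsection{The computation in $\SL_n$}
There is a central isogeny $\SL_n\to\bL_i$ which maps the diagonal torus onto
$\bT_i$ and identifies the root systems and the Weyl groups. Replacing $t$ and
$g$ by preimages, we may prove (i) and the equality $txt\inv=x\inv$ in
$\SL_n$.

Write $t=\diag(u_1,\ldots,u_n)$; the $u_j$ are distinct by (b). By (c), for
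$\gamma\in\Gamma_i\subset\fS_n$ the ratio $\zeta_\gamma=u_{\gamma(j)}/u_j$ does
not depend on $j$. Then $\gamma\mapsto\zeta_\gamma$ is an injective morphism
$\Gamma_i\to k^\times$, so $\Gamma_i$ is cyclic. Applying (a) to the root
$\varepsilon_j-\varepsilon_{j'}$ shows that any two indices $j,j'$ lie in the
same $\Gamma_i$-orbit. So every generator $c$ of $\Gamma_i$ is an $n$-cycle,
which proves (i). It also follows that $\zeta=\zeta_c$ has order exactly $n$.

Let $g\in\SL_n$ represent $c$. It is a monomial matrix which sends the $j$-th
coordinate line to the $c(j)$-th. Hence $tgt\inv=\zeta g$, and $g^n$ is the
scalar matrix given by the product of the non-zero entries of $g$. Since
$\det g=1$ and $c$ has sign $(-1)^{n-1}$, we get $g^n=(-1)^{n-1}\Id$.

Suppose now that $x=g^r$ and that $x^2$ is diagonal, so that $2r=ne$ for an
integer $e$. Then
$$txt\inv\cdot x=\zeta^rg^{2r}=\zeta^r(-1)^{(n-1)e}\Id.$$
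If $n$ is odd, then $n$ divides $r$ and both scalar factors equal $1$. If $n$ is
even, then $\zeta^{n/2}=-1$ and both equal $(-1)^e$. In either case
$txt\inv=x\inv$, which proves (ii).\qed

\section{Finite reductive groups}\label{finite}
Let now $k=\overline\BF_q$, and let $F$ be a Frobenius root of $\bG$ which
stabilises $C_\bG(s)$. We do not assume that $F$ fixes $s$. The map $F$ is
bijective, and we use two standard consequences of the Lang--Steinberg theorem
\cite[\S10]{Steinberg}. If $\bK$ is an $F$-stable closed connected subgroup of
$\bG$, then every $F$-stable coset of $\bK$ contains an $F$-fixed element; and
$\bK$ has an $F$-stable Borel subgroup containing an $F$-stable maximal torus.

\subsection{Choice of the representatives}
In Subsection \ref{weyl} we choose $\bB$ and $\bT$ to be $F$-stable. Then $\bN$
is $F$-stable and the isomorphism $A_W(s)\simeq A_\bG(s)$ commutes with $F$. We
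apply Section \ref{closed} to
$$\Gamma=A_W(s)^F\simeq A_\bG(s)^F.$$

\begin{lemma}\label{rational}
The elements $g_i$ can be chosen so that the image of $D\cap\bG^F$ in $W$
contains $\Gamma$.
\end{lemma}
\begin{proof}
The elements of $\Gamma$ are $F$-fixed, so their action on $\bT$ commutes with
$F$. Hence $\nu$ commutes with $F$, and $\bS$ and $\bL$ are $F$-stable. Thus $F$
permutes the components of $\bL$. Writing $F(\bL_i)=\bL_{F(i)}$, we have
$F(\bT_i)=\bT_{F(i)}$, and $F$ induces an isomorphism $W_i\to W_{F(i)}$. The
components of an element $\gamma=(\gamma_i)_{i\in I}$ of $\Gamma$ satisfy
$\gamma_{F(i)}=F(\gamma_i)$.

Let $O$ be an orbit of $F$ on $I$, and let $\Gamma_O$ be the projection of
$\Gamma$ to $\prod_{i\in O}W_i$. By the last equality, an element of $\Gamma_O$
is determined by any one of its components. So $\Gamma_O\to\Gamma_i$ is an
isomorphism for every $i\in O$. By Proposition \ref{simple}(i), $\Gamma_O$ is
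cyclic. Let $(c_i)_{i\in O}$ be a generator; then each $c_i$ generates
$\Gamma_i$, and $F(c_i)=c_{F(i)}$.

As each $g_i$ runs over the representatives of $c_i$ in $N_{\bL_i}(\bT_i)$, the
product $g_O=\prod_{i\in O}g_i$ runs over an $F$-stable coset of the $F$-stable
torus $\prod_{i\in O}\bT_i$. We can therefore choose the $g_i$ so that $g_O$ is
$F$-fixed. We do this for every orbit $O$. The elements $g_O$ then generate a
subgroup of $D\cap\bG^F$ whose image in $W$ is $\prod_O\Gamma_O$, and this
product contains $\Gamma$.
\end{proof}

\subsection{Proof of Theorem \ref{mainF}}
Choose the $g_i$ as in Lemma \ref{rational}, and let $M$ be the preimage of
$\Gamma$ in $D\cap\bG^F$. By Proposition \ref{lift}, $M$ contains a subgroup
$A_0$ which lifts $\Gamma$. By Subsection \ref{weyl}, $A_0$ is a subgroup of
$C_\bG(s)^F$ which maps isomorphically onto $A_\bG(s)^F$. The kernel of
$C_\bG(s)^F\to A_\bG(s)^F$ is $C_\bG(s)^{0F}$, so $(\sharp)$ is exact and
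$C_\bG(s)^F=C_\bG(s)^{0F}\rtimes A_0$.\qed

\begin{thebibliography}{99}
\bibitem{Adrian} M.~Adrian, \emph{A remark on the Kottwitz homomorphism},
arXiv:1608.03601.

\bibitem{Bonnafe} C.~Bonnaf\'e, \emph{Quasi-isolated elements in reductive
groups}, Comm. Algebra \textbf{33} (2005), 2315--2337.

\bibitem{BFM} A.~Borel, R.~Friedman and J.~W.~Morgan, \emph{Almost commuting
elements in compact Lie groups}, Mem. Amer. Math. Soc. \textbf{157} (2002),
no.~747; arXiv:math/9907007.

\bibitem{Bourbaki} N.~Bourbaki, \emph{Groupes et alg\`ebres de Lie, Chapitres
IV, V et VI}, Hermann, Paris, 1968.

\bibitem{CS} M.~Cabanes and B.~Sp\"ath, \emph{On semisimple classes and
component groups in type $\mathsf D$}, arXiv:2209.13922.

\bibitem{DM} F.~Digne and J.~Michel, \emph{Representations of finite groups of
Lie type}, second edition, London Math. Soc. Student Texts 95, Cambridge
University Press, 2020.

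\bibitem{DMsplit} F.~Digne and J.~Michel, \emph{Centralisers of semisimple
elements are semidirect products}, arXiv:2512.19164.

\bibitem{Li} Y.~W.~Li, \emph{Sections of the Kottwitz homomorphism and affine
pinnings}, arXiv:2611.11363.

\bibitem{Schweigert} C.~Schweigert, \emph{On moduli spaces of flat connections
with non-simply connected structure group}, Nuclear Phys. B \textbf{492}
(1997), 743--755.

\bibitem{Springer} T.~A.~Springer, \emph{Linear algebraic groups}, second
edition, Progress in Mathematics 9, Birkh\"auser, 1998.

\bibitem{Steinberg} R.~Steinberg, \emph{Endomorphisms of linear algebraic
groups}, Mem. Amer. Math. Soc. \textbf{80} (1968).
\end{thebibliography}
\end{document}
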